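\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\F{\mathcal F}
\newcommand\OO{\mathcal O}
\newcommand\Cor{\mathcal C}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\fk{\mathfrak k}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Sing{Sing}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Logarithmic singularities and algebraic leaves of projective foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
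\keywords{Logarithmic forms - Singular foliations - Algebraic leaves.}
\subjclass{32S65, 37F75, 14B20.}

\begin{document}

\begin{abstract}
We study foliations of arbitrary codimension $q$ with non-degenerate singularities on a complex projective manifold. We prove that a single singular point with $2q+1$ branches and rationally independent exponents forces the foliation to have an algebraic leaf. When the exponents are very general, we also show that the foliation is logarithmic on a generically finite cover if and only if a linear group computed from its residues is finite. This criterion holds as well for integrable logarithmic $q$-forms with arbitrary singularities. No positivity is assumed. In its place we use a maximum principle on a finite graph built from the residues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

This article deals with the passage from local to global logarithmic structure for algebraic foliations of any codimension. Its motivation is the classification of the irreducible components of spaces of foliations. Two series of components are known in every codimension: logarithmic foliations \cite{CA,CGM,GA,CL}, and pull-backs of foliations by curves \cite{CSL}. These theorems deform a foliation whose global structure is given in advance. A classification also needs the opposite step, which is to recover the global structure of an unknown foliation. In codimension one this is the aim of the conjectures of Brunella and of Cerveau and Lins Neto (see \cite{CLLPT,P}). Here we ask how much of that structure is imposed by one singular point.

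Let $\F$ be a foliation of codimension $q$ and dimension $r$ on a projective manifold. We work with \emph{non-degenerate} singularities (Definition \ref{nd}). They extend to foliations of any dimension the zeros of vector fields with invertible linear part. They may be resonant or dicritical, and the singular set may have codimension two. When the weights of the linear part are independent over $\QQ$, the singularity is formally logarithmic. If it has $2q+1$ branches, then $\F$ is given in formal coordinates by
\begin{equation}\label{model}
\theta_a=\frac{dx_a}{x_a}-\sum_{j=1}^{q+1}\Lambda_{aj}\frac{dx_{q+j}}{x_{q+j}},\qquad a=1,\dots,q.
\end{equation}
The matrix of \emph{exponents} $\Lambda$ depends only on the linear part. The formal submanifold $\Sigma=\{x_1=\dots=x_q=0\}$ is invariant and has dimension $r$. We call it a \emph{separatrix}.

Let us describe the closest earlier work. Algebraicity of formal germs is usually deduced from an ample normal bundle, by counting sections \cite{H,B}. This positivity is lost as soon as one blows up to simplify the singularities. In codimension one, Pereira \cite{P} found algebraic leaves for non-dicritical foliations on $\PP^n$ with $n\ge4$. Pereira and Spicer \cite{PS} used compact divisors inside leaves to prove their algebraicity. Corr\^ea and Seade \cite{CoS} used intersection equations of Camacho--Sad type \cite{CS} on formal separatrices. In codimension one, a separatrix meets the singular set along algebraic divisors. In higher codimension these divisors can be transcendental, as one sees in a product of plane foliations, and then there is no intersection matrix to work with.

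The model for our first theorem is linear. For local systems with simple monodromy group, non-rigid representations factor through varieties of dimension at most the rank of the group \cite{Z}. In rank two the same holds when the local monodromy is not quasi-unipotent \cite{LPT}. Theorem \ref{T1} is a nonlinear statement of the same kind, with $q$ in the role of the rank. Our second theorem is related to the question of Gargiulo Acea \cite{GA} and of Cerveau and Lins Neto \cite[Problem 1]{CL}: is an integrable logarithmic $q$-form a product of logarithmic $1$-forms? They consider normal crossing poles on $\PP^n$, and prove that the answer is positive for $q=2$.

Section \ref{defs} introduces the formal normal form, the strata of the singular set that we call walls and corners, and the \emph{residue holonomy group} (Definition \ref{hol}). Section \ref{proofs} contains the proofs of the following statements.

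\begin{intro}\label{T1}
\emph{Let $\F$ be a foliation of codimension $q$ on a complex projective manifold, given at a point $x$ by \eqref{model}. Assume that the connected component of $\Sing\F$ through $x$ consists of non-degenerate points. If $1$ and the entries of $\Lambda$ are linearly independent over $\QQ$, then the separatrix $\Sigma$ is algebraic. In particular $\F$ has an algebraic leaf.}
\end{intro}

\begin{intro}\label{T2}
\emph{Assume moreover that the entries of $\Lambda$ are algebraically independent over $\QQ$. Then $\F$ is defined by $q$ global logarithmic $1$-forms on a generically finite cover if and only if its residue holonomy group at $x$ is finite.}
\end{intro}

For foliations defined by a logarithmic $q$-form, Theorem \ref{T2} needs no assumption on the singularities (Corollary \ref{forms}).

The idea of the proof is to avoid the transcendental part of the boundary of $\Sigma$. We apply a $\QQ$-linear map to the residues and consider a general fiber of the resulting piecewise linear map. This fiber is a finite graph, and it only visits algebraic strata. The order of vanishing of a polynomial is almost superharmonic on it. The work is divided into Steps 1 to 7. Step 4 is a version of the slope formula of non-archimedean geometry (see \cite{BPR}), and Step 6 is the counting argument of \cite{H,B}.

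These results are not a structure theorem for all foliations. We do not remove the non-degeneracy hypothesis from Theorem \ref{T1}, although it is enough that the hypotheses hold on some birational model. We also do not know whether the group in Theorem \ref{T2} is always finite. It can be infinite under the hypotheses of Theorem \ref{T1} (Example \ref{ex}).

\section{Definitions and constructions.}\label{defs}

We use the following notation throughout.

\medskip
\noindent $X$ is a connected complex projective manifold of dimension $n$, and $A$ is a very ample line bundle on $X$.

\smallskip
\noindent $\F$ is a foliation of codimension $q\ge1$, given by a saturated involutive subsheaf $T_\F\subset T_X$ of rank $r=n-q$.

\smallskip
\noindent $\rk(x)$ is the dimension of the subspace of $T_xX$ spanned by the values of $T_\F$.

\subsection{Non-degenerate and logarithmic singularities.}

Suppose that $T_\F$ is free at $x$. The local flows of its sections preserve $T_\F$, and the orbit of $x$ under them has dimension $\rk(x)$. Straightening non-vanishing vector fields one at a time, we write $\F$ near $x$ as the product of $\CC^{\rk(x)}$ with a foliation on a \emph{slice} $(\CC^m,0)$, where $m=n-\rk(x)$. The latter has a basis $v_1,\dots,v_{m-q}$ of vector fields vanishing at $0$. Their classes modulo the maximal ideal span the isotropy algebra $\g_x$, which acts on $\CC^m$ by linear parts.

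\begin{definition}\label{nd}
The point $x$ is \emph{non-degenerate} if $T_\F$ is free at $x$ and:
\begin{itemize}
\item[(N1)] no non-zero element of $\g_x$ acts nilpotently;
\item[(N2)] the codimension at $x$ of the set $\{\rk=\rk(x)\}$ equals the number of non-zero eigenvalues of a general element of $\g_x$.
\end{itemize}
\end{definition}

Condition (N1) should be compared with the linear characterization of log canonical singularities in \cite{LC}. Condition (N2) excludes saddle-nodes. Both hold at a zero of a vector field with invertible linear part. They also hold for the kernel of $\sum\lambda_i\,dx_i/x_i$, for arbitrary non-zero vectors $\lambda_i$ spanning $\CC^q$. They are preserved by products and by pull-back under submersions.

Under (N1) the algebra $\g_x$ has no Levi factor, so it is abelian by Lie's theorem. Its action has $m$ weights, and they span $\g_x^*$.

\begin{definition}
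The point $x$ is \emph{logarithmic of type $m$} if $T_\F$ is free at $x$, condition (N1) holds, and the $m$ weights are linearly independent over $\QQ$.

A family of vectors in a complex vector space is \emph{non-resonant} if no non-zero linear form takes rational values on all of them. Such a family spans the space.
\end{definition}

The next lemma is the Poincar\'e--Dulac normal form along a submanifold.

\begin{lemma}[Linearization]\label{lin}
Let $W\subset X$ be a small embedded polydisc of codimension $m$. Let $E\subset T_\F$ be a free involutive subsheaf of rank $r$ defined near $W$ and tangent to $W$. Assume that at a general point of $W$ it spans $T_W$ and has abelian isotropy. Let $v\in E$ vanish on $W$, with constant eigenvalues $\mu_1,\dots,\mu_m$ on the normal bundle, independent over $\QQ$.

Then the formal completion of $\OO_X$ along $W$ can be written as $\OO_W[[x_1,\dots,x_m]]$ in such a way that $v=\sum\mu_ix_i\partial_{x_i}$ and $\F$ is the kernel of
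\begin{equation}\label{theta}
\theta=\sum_{i=1}^m\lambda_i\frac{dx_i}{x_i}+\eta.
\end{equation}
Here $(\lambda_i)$ is a non-resonant family in a space $V$ of dimension $q$, and $\eta$ is a closed meromorphic $V$-valued form on $W$. For every $\xi\in E$ the function $\eta(\xi|_W)$ is holomorphic.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $W$. The graded ring $\bigoplus I^k/I^{k+1}$ is a sum of line bundles indexed by $\alpha\in\ZZ_{\ge0}^m$, on which $v$ acts by the pairwise distinct constants $\langle\alpha,\mu\rangle$. So each $\OO_X/I^N$ is the direct sum of the eigenspaces of $v$. In the limit, the kernel of $v$ is a copy of $\OO_W$, and eigenfunctions for the $\mu_i$ give the coordinates $x_i$.

The operator $\operatorname{ad}v$ is $\OO_W$-linear on $E/IE$. At a general point it vanishes on the isotropy algebra and on the quotient $T_W$, so its square is zero. On $I^kE/I^{k+1}E$ with $k>0$ its eigenvalues are non-zero constants. Hence the completion of $E$ has a basis killed by $(\operatorname{ad}v)^2$. As $v$ is diagonal, this basis commutes with $v$. Its elements therefore have the form $\xi+\sum b_ix_i\partial_{x_i}$, with $\xi\in T_W$ and $b_i\in\OO_W$.

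Consider the combinations of these elements, with meromorphic coefficients on $W$, for which $\xi=0$. They form a space of vectors $(b_i)$ of dimension $m-q$. By involutivity this space is stable under all derivations of $W$, so it is spanned by a constant subspace $\fa\subset\CC^m$. Put $V=\CC^m/\fa$, let $\lambda_i$ be the classes of the standard basis, and define $\eta$ by $\eta(\xi)=-\sum b_i\lambda_i$. Involutivity gives $d\eta=0$. Finally $\sum\mu_i\lambda_i=0$, so a linear form with rational values on the $\lambda_i$ vanishes on all of them.
\end{proof}

At a logarithmic point we apply the lemma to the orbit, with $E=T_\F$. There $\eta$ is holomorphic, so $\eta=\sum\lambda_i\,dh_i$. Replacing $x_i$ by $x_ie^{h_i}$, we may assume that $\eta=0$. The \emph{residues} $\lambda_i$ are non-zero because $T_\F$ is saturated.

Conversely, suppose that $\F$ is formally the kernel of $\sum_{i\le m}\lambda_i\,dx_i/x_i$, with non-zero residues forming a non-resonant family. A vector field in the kernel is tangent to each $\{x_i=0\}$. So the kernel is free, generated by the fields $\sum b_ix_i\partial_{x_i}$ with $b\in\fa=\{b:\sum b_i\lambda_i=0\}$ and by the derivatives along the other coordinates. The weights are the coordinate functions on $\fa$, and the point is logarithmic of type $m$.

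\begin{lemma}[Uniqueness]\label{uniq}
At a logarithmic point $x$ the following statements hold.
\begin{enumerate}
\item The only non-zero principal prime ideals of $\widehat\OO_x$ stable under $T_\F$ are the \emph{branches} $(x_i)$.
\item An element algebraic over $\operatorname{Frac}\widehat\OO_x$ and killed by $T_\F$ is constant.
\item A closed $1$-form with such algebraic coefficients which vanishes on $T_\F$ is a constant combination of the components of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
An ideal stable under $v$ contains the eigencomponents of its elements. If it is also stable under the derivatives along the orbit, it is generated by monomials in $x_1,\dots,x_m$. This gives (1).

If a fraction in lowest terms is killed by $T_\F$, its numerator and denominator generate stable ideals. So it is $x^\alpha$ times a unit. Applying $v$ gives $\alpha=0$ and shows that the unit does not involve the $x_i$. It is then constant. For an algebraic element, apply this to the coefficients of its minimal polynomial. This gives (2).

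If $\sum g_a\theta_a$ is closed, then $\sum dg_a\wedge\theta_a=0$. So each $g_a$ is killed by $T_\F$, and (3) follows from (2).
\end{proof}

\subsection{Walls, corners and the residue holonomy.}

Near a logarithmic point $x$, the set $\{\rk\le\rk(x)\}$ coincides with the orbit of $x$. So this orbit is Zariski open in an irreducible component of that algebraic set, and there are finitely many such orbits. Along each of them the subspace $\fa$ is constant up to permutation of the coordinates.

\begin{definition}
A \emph{labelled point} is a logarithmic point together with an injection of its set of branches into $\{1,\dots,2q+1\}$. A \emph{wall} is a connected component of the space of labelled points of type $2q$. A \emph{corner} is a connected component of the space of labelled points of type $2q+1$.
\end{definition}

There are finitely many walls and corners. Each of them, say $Z$, is a finite \'etale cover of an orbit, and carries a space $V_Z$ with labelled residues. Walls have dimension $r-q$ and corners have dimension $r-q-1$. We denote by $\overline Z$ the normalization of the closure of the orbit in the function field of $Z$, and we put $d_Z=A^{\dim Z}\cdot\overline Z>0$.

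\begin{lemma}\label{adj}
Let $y$ be a point of a corner $Y$, and let $j$ be a label such that $(\lambda_i)_{i\ne j}$ is non-resonant. Then $\{x_i=0:i\ne j\}$ is the completion of a smooth branch of a wall $W$, whose residues are the $\lambda_i$ with $i\neq j$.
\end{lemma}

\begin{proof}
In the formal model, $\{\rk\le r-q\}$ is the union of the subspaces $\{x_i=0:i\in J\}$ for which $(\lambda_i)_{i\in J}$ has at least $q$ independent relations. The set $J=\{i\ne j\}$ has exactly $q$. A proper subset has fewer, because by non-resonance every $\lambda_i$ with $i\in J$ occurs in some relation. So our subspace is an irreducible component, and hence is the completion of a smooth analytic branch.

The sections of $T_\F$ vanishing on this branch act on its normal bundle. Formally they commute, and their $2q$ weights are distinct at $y$ and identify the isotropy with the constant space of relations of $(\lambda_i)_{i\in J}$. These are identities between holomorphic germs, so they hold on the branch. Its general point is therefore logarithmic, with the stated residues.
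\end{proof}

In this situation we say that $Y$ is \emph{adjacent} to $W$ and that $W$ \emph{omits} $j$. The common residues give a canonical isomorphism $V_Y\simeq V_W$.

\begin{definition}\label{hol}
Let $Y_0$ be the corner of a labelled point $x$. Each closed chain $Y_0,W_1,Y_1,\dots,W_s,Y_0$ of adjacent corners and walls gives an automorphism of $V_{Y_0}$. These automorphisms form the \emph{residue holonomy group} at $x$.
\end{definition}

From now on $x$ is the point in \eqref{model}. The forms $\theta_a$ identify $V_{Y_0}$ with $\CC^q$. Then $\lambda_1,\dots,\lambda_q$ is the standard basis, and the other residues are the columns of $-\Lambda$.

A \emph{frame} of a wall or corner $Z$ is an isomorphism $V_Z\simeq\CC^q$. Frames can be transported along chains. Let $K$ be one of the two sets
$$\{q+1,\dots,2q+1\},\qquad\{1,\dots,2q+1\},$$
and write $|K|=k+1$. We denote by $\Cor_K$ the set of framed corners and walls reached from $Y_0$ by chains whose walls omit labels in $K$. Along each of them we put
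$$\Sigma_K=\{x_i=0:i\notin K\},\qquad \dim\Sigma_K=r-q+k.$$

\begin{remark}\label{fin}
For the first choice of $K$, the frame always sends $\lambda_1,\dots,\lambda_q$ to the standard basis. So $\Cor_K$ is finite, and $\Sigma_K$ continues the separatrix $\Sigma$. For the second choice, $\Sigma_K$ is the whole formal neighborhood, and $\Cor_K$ is finite exactly when the residue holonomy group is finite.
\end{remark}

\begin{definition}\label{adm}
A $\QQ$-linear map $\ell:\CC^q\to\RR^k$ is \emph{admissible} if at each corner of $\Cor_K$:
\begin{enumerate}
\item $\ell(\lambda_i)=0$ for $i\notin K$;
\item if $j\in K$ and the vectors $\ell(\lambda_i)$, $i\in K\setminus\{j\}$, form a basis of $\RR^k$, then $(\lambda_i)_{i\ne j}$ is non-resonant.
\end{enumerate}
For a framed corner $Y$ we define $\ell_Y:\RR^K\to\RR^k$ by $\ell_Y(e_i)=\ell(\lambda_i)$. For a framed wall $W$ omitting $j$, the same formula defines $\ell_W$ on $\RR^{K\setminus\{j\}}$. If $\ell_{Y_0}$ is surjective, its kernel is called an \emph{admissible direction}.
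\end{definition}

\section{Algebraicity at a generic logarithmic point.}\label{proofs}

\subsection{Main results.}

Both theorems follow from one estimate. It concerns formal sections of $A^D$ on $\Sigma_K$ with poles of order at most $D$ along the branches. We call them \emph{sections of degree $D$}; the precise meaning is given in Definition \ref{sec}.

\begin{proposition}\label{key}
Assume that the connected component of $\Sing\F$ through $x$ consists of non-degenerate points, that $\Cor_K$ is finite, and that the admissible directions span $\RR^K$. Then the space of sections of degree $D\ge1$ has dimension at most $CD^{r-q+k}$, with $C$ independent of $D$.
\end{proposition}

Steps 1 to 6 prove this proposition. Step 7 produces the admissible directions.

\subsection{Proof of the estimate.}

\subsubsection{The foliation along a wall. Steps 1 to 4.}

Let $W$ be a wall of $\Cor_K$ omitting $j$. Its closure in $X$ consists of non-degenerate points.

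\begin{proposition}[Step 1]\label{s1}
There is a smooth open set $W^+\subset\overline W$, containing $W$ and with complement of codimension at least two, such that $W^+\to X$ is an immersion and Lemma \ref{lin} applies near each point of $W^+$, with $E=T_\F$.
\end{proposition}

\begin{proof}
Let $\widetilde W$ be the normalization of the closure of the orbit underlying $W$. Let $y$ be a general point of a prime divisor $Y\subset\widetilde W$ outside the orbit. Then $\rk(y)<r-q$. The branch of the closure determined by $y$ and the divisor $Y$ are invariant under the flows of $T_\F$. So we may pass to the slice at $y$, and assume that the generators $v_i$ of $T_\F$ all vanish at $y$. They lift to vector fields $\tilde v_i$ on $\widetilde W$, tangent to $Y$. Since $Y\to X$ is an immersion at $y$, we have $\tilde v_i(y)=0$.

Near $y$, the relations $\sum a_iv_i=0$ on $\widetilde W$ form a subbundle $\fk$ of rank $q$. For a section $a$ of $\fk$, consider the matrix $B=\sum a_i\,Dv_i$, where $Dv_i$ is the Jacobian matrix in local coordinates. At a point of the orbit, $B$ preserves the tangent space of the orbit and acts on it by
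$$\xi\longmapsto-\sum da_i(\xi)\,\tilde v_i.$$
The eigenvalues of this map tend to zero at $y$. The other $2q$ eigenvalues of $B$ form a vector of $\fa$, up to order. On the other hand, $B(y)$ is the linear part of $a(y)\in\g_y$.

By (N1), the weights of $\g_y$ define an injective linear map on $\fk(y)$. By the previous paragraph, its image lies in a finite union of permuted copies of $\fa\oplus0$. As $\dim\fk(y)=\dim\fa$, the image is one of these copies. So for a very general value $a(y)$, the matrix $B(y)$ has exactly $2q$ non-zero eigenvalues $\mu_i$, and they are independent over $\QQ$. These eigenvalues are simple, so their eigenlines vary holomorphically near $y$. It follows that the labelling cover is unramified at $y$, and that the weights identify $\fk$ with $\fa\otimes\OO$. We may therefore choose $a$ so that the $\mu_i$ are constant.

It remains to see that the branch is smooth. Its tangent spaces are the spectral subspaces of $B$ for the small eigenvalues. So they extend holomorphically to $y$, with limit the generalized kernel of $B(y)$. The vector field $\sum a_i(y)v_i$ preserves the ideal of the branch. So does its formal semisimple part, which we write as $\sum_{i\le2q}\mu_it_i\partial_{t_i}$. The coordinates $t_i$ with $i>2q$ have independent differentials on the branch, by our description of the limit tangent space. Their number is the dimension of the branch, and the semisimple part kills them. Hence it vanishes on the branch, which must then be $\{t_1=\dots=t_{2q}=0\}$.

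We can now extend the $a_i$ to a neighborhood in $X$. The field $v=\sum a_iv_i$ is the one required in Lemma \ref{lin}.
\end{proof}

\begin{proposition}[Step 2]\label{s2}
The form $\eta$ of \eqref{theta} is logarithmic along every divisor $Y$ of $W^+\setminus W$, with constant non-zero residue $\lambda_Y$. These divisors correspond bijectively, and birationally, to the corners adjacent to $W$.
\end{proposition}

\begin{proof}
We work again in the slice at a general point $y\in Y$. The points of rank $\rk(y)$ are the common zeros of the $v_i$. They include $Y$, and they form a proper subset of $\{v=0\}=W^+$. By (N2), a general element of $\g_y$ has at least $2q+1$ non-zero eigenvalues. At most $2q$ of them are normal to $W^+$. Hence some combination of the $v_i$ restricts to a vector field $\xi$ on $W^+$ that vanishes on $Y$ with non-zero normal eigenvalue.

After dividing by a unit, we have $\xi=u\partial_u$ in formal coordinates along $Y=\{u=0\}$, by the first paragraph of the proof of Lemma \ref{lin}. The form $L_\xi\eta=d(\eta(\xi))$ is holomorphic, so $\eta$ has no terms of negative weight. Since $\eta$ is closed, it is the sum of $\lambda_Y\,du/u$ and a holomorphic closed form, with $\lambda_Y$ constant. If $\lambda_Y$ were zero, the saturated sheaf $T_\F$ would span $T_{W^+}$ at $y$, which is not the case.

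Absorbing the holomorphic part in the $x_i$, we see that $y$ is logarithmic of type $2q+1$. Giving the label $j$ to the new branch $u=0$, we get a point of a corner adjacent to $W$. Lemma \ref{adj} is the inverse construction.
\end{proof}

We shrink $W^+$ in codimension two so that this description holds at all of its points. By Lemma \ref{uniq}, the branches and the form $\theta$ glue along $W^+$. At the points of an adjacent corner they agree with those of the corner. The normal bundle of $W^+$ is the sum of algebraic line bundles $L_i$, $i\ne j$, where $L_i$ is normal to the branch $x_i=0$.

A general intersection $\Gamma\subset\overline W$ of $r-q-1$ members of $|A|$ is a smooth compact curve contained in $W^+$. It meets each adjacent corner $Y$ transversally in $d_Y$ points. Put $\delta_i=\deg L_i|_\Gamma$.

\begin{proposition}[Step 3]\label{s3}
We have $\displaystyle\sum_Yd_Y\lambda_Y+\sum_{i\ne j}\delta_i\lambda_i=0$, where $Y$ runs over the corners adjacent to $W$.
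\end{proposition}

\begin{proof}
Choose non-zero meromorphic sections of the $L_i|_\Gamma$, written locally as $g_i\partial_{x_i}$. If $x_i$ is multiplied by a unit $U_i$, then $g_i$ is multiplied by $U_i|_\Gamma$, and $\eta$ decreases by the restriction of $\sum\lambda_i\,dU_i/U_i$. So $\sum\lambda_i\,dg_i/g_i+\eta$ is a global meromorphic form on $\Gamma$. The formula is the residue theorem for this form.
\end{proof}

\begin{definition}\label{sec}
A \emph{section of degree $D$} assigns to each framed wall $W\in\Cor_K$ a formal meromorphic section of $A^D$ on $\Sigma_K$ along $W^+$. Its poles must lie on the branches, including the branches $u=0$ of Step 2, and have order at most $D$. The sections attached to two walls must have the same expansion at the general points of any framed corner adjacent to both.
\end{definition}

Walls are connected, so a non-zero section $s$ is non-zero at every wall and corner of $\Cor_K$. At a corner $Y$, let $P_Y\subset\RR^K$ be its Newton polyhedron in the variables $x_i$, $i\in K$. It does not depend on the coordinates, because the branches are canonical. It has finitely many vertices, whose entries are at least $-D$. The function
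$$\varphi_Y(w)=\min_{\alpha\in P_Y}\langle\alpha,w\rangle,\qquad w\in\RR_{\ge0}^K,$$
is concave and piecewise linear.

\begin{proposition}[Step 4]\label{s4}
Let $w\in\RR_{>0}^{K\setminus\{j\}}$ have coordinates independent over $\QQ$. There are $\alpha\in\ZZ^{K\setminus\{j\}}$ and integers $\alpha_Y$ such that, for each corner $Y$ adjacent to $W$, the function $\varphi_Y$ is given near $(w,0)$ by the vertex $(\alpha,\alpha_Y)$. They satisfy
$$\sum_Yd_Y\alpha_Y+\sum_{i\in K\setminus\{j\}}\delta_i\alpha_i\le d_WD.$$
\end{proposition}

\begin{proof}
Expand $s$ along $W^+$ in the $x_i$, $i\in K\setminus\{j\}$. There is a unique term $s_\alpha x^\alpha$ for which $\langle\alpha,w\rangle$ is minimal. Its coefficient is a non-zero meromorphic section of $A^D\otimes\bigotimes L_i^{-\alpha_i}$ on $W^+$, holomorphic on $W$. Let $\alpha_Y$ be its order along $Y$. Then $(\alpha,\alpha_Y)$ is the required vertex. The inequality follows by computing the degree of the divisor of $s_\alpha$ on a general curve $\Gamma$.
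\end{proof}

\subsubsection{The maximum principle and end of the proof. Steps 5 and 6.}

The letter $C$ stands for constants independent of $D$ and $s$.

\begin{proposition}[Step 5]\label{s5}
Let $\xi$ span an admissible direction. For every non-zero section of degree $D$, each vertex $\beta$ of $P_{Y_0}$ satisfies $|\langle\beta,\xi\rangle|\le CD$.
\end{proposition}

\begin{proof}
Let $\ell$ be the admissible map giving $\xi$. The vertex $\beta$ is the unique minimizer on a non-empty open subset of $\RR_{>0}^K$. Choose $w_0$ in this subset so that $c=\ell_{Y_0}(w_0)$ avoids the following countably many proper subspaces, for all corners $Y\in\Cor_K$:
\begin{itemize}
\item the images of the coordinate subspaces on which $\ell_Y$ is not surjective;
\item the images of the rational hyperplanes of the spaces $\{w_j=0\}$.
\end{itemize}

\emph{The graph.} For each corner $Y$, the set $\ell_Y^{-1}(c)\cap\RR_{\ge0}^K$ is empty, a segment or a half-line. When it is not empty we call it an edge. Its direction is the vector $\xi_Y$ of signed maximal minors of $\ell_Y$. We parametrize the edge with velocity $\pm d_Y\xi_Y$.

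By the choice of $c$, an endpoint of an edge lies in the interior of a facet $\{w_j=0\}$ on which $\ell_Y$ is bijective, and its coordinates in that facet are independent over $\QQ$. By admissibility and Lemma \ref{adj}, this facet belongs to a wall $W\in\Cor_K$. The point $w=\ell_W^{-1}(c)$ is an endpoint of the edge of \emph{every} corner adjacent to $W$. We glue these endpoints into one node. The result is a finite graph, on which the $\varphi_Y$ define a continuous function $\varphi$, concave on each edge.

\emph{The nodes.} Put $a_W=|\det\ell_W|$. At the node of $W$, the edge of $Y$ leaves with velocity
$$d_Ya_W\bigl(e_j-\ell_W^{-1}\ell(\lambda_Y)\bigr).$$
The relation of Step 3 has integer coefficients, so we may apply $\ell$ to it. This gives $\sum_Yd_Y\,\ell_W^{-1}\ell(\lambda_Y)=-\sum_{i\in K\setminus\{j\}}\delta_ie_i$. By Step 4, the sum of the outgoing slopes of $\varphi$ at the node is then
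\begin{equation}\label{slope}
a_W\Bigl(\sum_Yd_Y\alpha_Y+\sum_{i\in K\setminus\{j\}}\delta_i\alpha_i\Bigr)\le a_Wd_WD.
\end{equation}
On a half-line the outgoing velocity has non-negative entries, so all slopes are at least $-CD$.

\emph{The conclusion.} Let $\psi=\min(\varphi,\varphi(w_0))$. It is concave on each edge. The bound \eqref{slope} and the bound on half-lines hold for $\psi$ as well. Add up all the drops of the slope of $\psi$ at interior points of edges. The total equals the sum of the outgoing slopes at all nodes, minus the sum of the final slopes on the half-lines. So it is at most $CD$, where $C$ depends only on $\ell$ and on the finite set $\Cor_K$. Every drop is non-negative, and the drop at $w_0$ is $d_{Y_0}|\langle\beta,\xi_{Y_0}\rangle|$.
\end{proof}

\begin{proposition}[Step 6]
Proposition \ref{key} holds.
\end{proposition}

\begin{proof}
Apply Step 5 to $k+1$ independent admissible directions. All vertices of $P_{Y_0}$ then have entries of absolute value at most $CD$.

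Since some $\ell_{Y_0}$ is surjective, $Y_0$ is adjacent to a wall $W\in\Cor_K$. Fix $w$ as in Step 4, and filter the sections by the value $\langle\alpha,w\rangle$ of their leading exponent along $W$. As $\alpha$ is the projection of a vertex of $P_{Y_0}$, it takes at most $CD^k$ values. The leading coefficient embeds each graded piece in
$$H^0\Bigl(W^+,\ A^D\otimes\bigotimes L_i^{-\alpha_i}\otimes\OO\bigl(D\textstyle\sum Y\bigr)\Bigr).$$
The complement of $W^+$ in the normal projective variety $\overline W$ has codimension at least two. So this is the space of sections of a Weil divisor on $\overline W$, with fixed support and coefficients bounded by $CD$. Its dimension is at most $CD^{r-q}$.
\end{proof}

\subsection{The choice of directions and the proofs of the theorems. Step 7.}

\begin{proposition}[Step 7]\label{s7}
The admissible directions span $\RR^K$ in the following cases:
\begin{enumerate}
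\item $K=\{q+1,\dots,2q+1\}$, and $1$ and the $\Lambda_{aj}$ are linearly independent over $\QQ$;
\item $K=\{1,\dots,2q+1\}$, and the $\Lambda_{aj}$ are algebraically independent over $\QQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\pi:\CC\to\QQ$ be $\QQ$-linear with $\pi(1)=0$, and let $\ell$ apply $\pi$ to each coordinate. Then $\ell$ kills the standard basis $\lambda_1,\dots,\lambda_q$. Suppose that a linear form $f$ is rational on all $\lambda_i$ with $i\ne j$. Then $f$ has rational coefficients, so $f(\ell(\lambda_i))=\pi(f(\lambda_i))=0$ for $i\ne j$. If these vectors $\ell(\lambda_i)$ span $\RR^q$, then $f=0$. Thus $\ell$ is admissible. By hypothesis, $\ell_{Y_0}=-\pi(\Lambda)$ can be any rational $q\times(q+1)$ matrix.

(2) Let $\sigma$ be a field automorphism of $\CC$, and let $\ell:\CC^q\to\CC^q=\RR^{2q}$ apply $\sigma$ to each coordinate. If $f$ is rational on the $\lambda_i$ with $i\ne j$, then the complex linear form $\sigma(f)$ is real on the vectors $\ell(\lambda_i)$. If they form a real basis, then $f=0$. Thus $\ell$ is admissible. The matrix $\sigma(\Lambda)$ can be any matrix with algebraically independent entries, and such matrices are dense.

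Now fix $(\xi',\xi'')\in\RR^q\times\RR^{q+1}$ with $\xi''\ne0$. Choose a complex matrix $\Lambda'$ with $\Lambda'\xi''=\xi'$ whose imaginary part has rank $q$. The real kernel of $(I\,|-\Lambda')$ is the line through $(\xi',\xi'')$. Taking $\sigma(\Lambda)$ close to $\Lambda'$, we see that the admissible directions are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $K=\{q+1,\dots,2q+1\}$, so that $k=q$. By Remark \ref{fin} and Step 7, Proposition \ref{key} applies. Elements of $H^0(X,A^D)$ restrict to sections of degree $D$, so their restrictions to $\Sigma$ span a space of dimension at most $CD^r$. The Zariski closure of $\Sigma$ therefore has dimension $r$. It is invariant, and $T_\F$ has rank $r$ at its general point. Hence it is the closure of a leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $K=\{1,\dots,2q+1\}$, so that $r-q+k=n$. Using the frames, each $\theta_a$ is defined along all walls of $\Cor_K$. Choose $e\ge1$ such that $T_X\otimes A^e$ is globally generated. For a global section $\zeta$ of this bundle, $g=\theta_a(\zeta)$ is a section of degree $e$. Any algebraic equation over $\CC(X)$ that holds among such sections at $x$ holds along all of $\Cor_K$.

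Suppose that $\F$ is defined by logarithmic $1$-forms on a generically finite cover. They are closed \cite{D}, so by Lemma \ref{uniq} the $\theta_a$ have coefficients algebraic over $\CC(X)$. For each $\gamma$ in the residue holonomy group, the coefficients of $\gamma\theta$ satisfy the same equations. So the group is finite.

Conversely, suppose that the group is finite. Then Proposition \ref{key} applies. If some $g$ were transcendental over $\CC(X)$, the sections
$$\sum_{i=0}^Ns_ig^i,\qquad s_i\in H^0(X,A^{e(2N-i)}),$$
would have degree $2eN$ and span a space of dimension at least a positive multiple of $N^{n+1}$. This is impossible. So the coefficients of the $\theta_a$ generate a finite extension of $\CC(X)$. Let $X'$ be the normalization of $X$ in it.

It remains to show that the $\theta_a$ are logarithmic. By normality, the formal neighborhood of each framed $W^+$ lifts to $X'$. On completed local rings the lift is a surjection between domains of dimension $n$, hence an isomorphism. So along these lifts $X'$ is smooth, and the polar divisor of $\theta$ has normal crossings. Blowing up elsewhere, we may assume that both properties hold on all of $X'$.

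By \cite{D}, on the complement of the polar divisor, $\theta_a$ is cohomologous to $\theta_a'+\overline\beta$, with $\theta_a'$ logarithmic and $\beta$ holomorphic on $X'$. The form $\varepsilon=\theta_a-\theta_a'$ has no residues. Hence it is holomorphic near the walls, and cohomologous to $\overline\beta$ there. On each compact curve $\Gamma\subset W^+$ its class is both holomorphic and antiholomorphic, so $\varepsilon|_\Gamma=0$. As $\Gamma$ is general, $\varepsilon|_{W^+}=0$.

Thus $\varepsilon$ has a unique formal primitive along $W^+$ that vanishes on $W^+$. These primitives agree at the corners and define a formal function $f$. If $f\ne0$, then for a non-zero $t\in H^0(X,A)$ the products $tf^N$, $N\ge0$, are linearly independent sections of degree $1$. This contradicts Proposition \ref{key}. So $\theta_a=\theta_a'$.
\end{proof}

We now turn to logarithmic $q$-forms. A form with a singular polar divisor is called logarithmic here if it is so on a resolution. Since nothing is assumed about $X$ or about the positivity of the poles, such forms are covered by the next statement.

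\begin{corollary}\label{forms}
Let $\Delta\subset X$ be a simple normal crossing divisor, and let $\omega\in H^0(X,\Omega^q_X(\log\Delta))$ define a foliation of codimension $q$, with arbitrary singularities. Let $x$ lie on exactly $2q+1$ components of $\Delta$. Assume that the $q$-fold residues of $\omega$ at $x$ are those of $\theta_1\wedge\dots\wedge\theta_q$ in \eqref{model}, with algebraically independent $\Lambda_{aj}$. Then $\omega$ is a product of logarithmic $1$-forms on a generically finite cover if and only if the residue holonomy group at $x$ is finite.
\end{corollary}

\begin{proof}
Non-degeneracy was used only in Steps 1 and 2, so it is enough to check their conclusions.

Let $Z$ be a connected component of an intersection of $m$ components of $\Delta$. The $q$-fold residues of $\omega$ along these components are constant on the compact manifold $Z$. Suppose that they are, up to a non-zero factor, the minors of a non-resonant family of non-zero vectors. Then $\omega$ has no zeros on $Z$ as a section of $\Omega_X^q(\log\Delta)$. Near $Z$, its kernel $E$ is an involutive subbundle of $T_X(-\log\Delta)$. The restriction $E|_Z$ maps onto the logarithmic tangent bundle of $Z$, with kernel $\fa\otimes\OO_Z$. Lifting a very general element of $\fa$ to $E$, we can apply Lemma \ref{lin} at every point of $Z$. Its last assertion shows that $\eta$ is logarithmic, with poles on the other components of $\Delta$. The branches are components of $\Delta$, by Lemma \ref{uniq}.

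For $m=2q+1$ this shows that $x$ is a logarithmic point. If a corner is such a stratum of $\Delta$, then so is every adjacent wall. The case $m=2q$ gives the conclusions of Steps 1 and 2 for this wall, and shows that its corners are again such strata. By induction this covers all of $\Cor_K$.

Finally $\omega$ is closed \cite{D}. So its ratio to $\theta_1\wedge\dots\wedge\theta_q$ is killed by $T_\F$, and is constant by Lemma \ref{uniq}.
\end{proof}

\begin{example}\label{ex}
Consider a smooth toroidal compactification of a Hilbert modular threefold of neat level, with the foliation $d\tau_1=0$. Near a triple point of the boundary it is given by $\sum_{i=1}^3\lambda_i\,dx_i/x_i$, where the $\lambda_i$ form a basis of a real cubic field. The hypotheses of Theorem \ref{T1} hold with $q=1$, and the algebraic separatrices are components of the boundary. The residue holonomy group contains an infinite group of units. So Theorem \ref{T1} applies to foliations that are not logarithmic on any cover.
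\end{example}

\begin{remark}
The Jouanolou foliation on $\PP^2$ has non-degenerate singularities with irrational exponent and no algebraic leaf \cite{J}. So for $q=1$ the number $2q+1$ in Theorem \ref{T1} cannot be lowered. The product of $q$ copies of this foliation is non-degenerate, has logarithmic points of type $2q$, and has no algebraic leaf either. Its exponent matrix is diagonal, however. For $q\ge2$ we do not know whether fewer than $2q+1$ branches suffice when all the exponents are independent.
\end{remark}

\end{document}
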